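# Splitting off summands over the $A_\infty$ plane singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Puninski's description of the Cohen–Macaulay part of the Ziegler spectrum of $F[[x,y]]/(x^2)$. We show that every nonzero Cohen–Macaulay module, pure-injective or not, has a direct summand from his list. The projection onto this summand is built from a single $F[[y]]$-linear functional.

## 1. Statement and background

Let $F$ be any field, and put
$$V=F[[y]],\qquad K=F((y)),\qquad R=V[x]/(x^2),\qquad Q=K[x]/(x^2).$$
An $R$-module $M$, not necessarily finitely generated, is *Cohen–Macaulay* (CM) if $\operatorname{Hom}_R(F,M)=0$. Equivalently, $M$ is torsion-free over $V$: if $m\neq0$ and $ym=0$, then one of $m$, $xm$ is nonzero and killed by both $x$ and $y$.

Let $X$ be the CM part of the Ziegler spectrum. Its points are the isomorphism classes of indecomposable pure-injective CM modules. Its topology is recalled in Section 3.

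The *listed modules* are the following submodules $L=A+xC$ of $Q$.

| $L$ | $I_n\ (0\le n<\infty)$ | $I_\infty$ | $\widetilde R$ | $Q$ | $G$ |
|---|---|---|---|---|---|
| $A$ | $y^nV$ | $0$ | $V$ | $K$ | $0$ |
| $C$ | $V$ | $V$ | $K$ | $K$ | $K$ |

Each contains the element $x$ and satisfies
$$xL=xA,\qquad \ker(x|_L)=xC. \tag{1}$$
The finitely generated ones are the ideals $I_n=(x,y^n)$ and $I_\infty=xR$. Write $O_m=\{I_n: m\le n<\infty\}$.

**Theorem A.** *Every nonzero CM module has a direct summand isomorphic to a listed module. The listed modules are indecomposable, pure-injective and pairwise non-isomorphic. Hence they are exactly the points of $X$, and $\widetilde R$, $Q$, $G$ are the only points that are not finitely generated.*

**Theorem B.** *The points of $X$ have the following bases of open neighbourhoods, where $m\geq1$, and the following Cantor–Bendixson ranks. In particular, $X$ has Cantor–Bendixson rank $2$.*

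| Point | Neighbourhood basis | Rank |
|---|---|---|
| $I_n\ (n<\infty)$ | $\{I_n\}$ | $0$ |
| $I_\infty$ | $O_m\cup\{I_\infty\}$ | $1$ |
| $\widetilde R$ | $O_m\cup\{\widetilde R\}$ | $1$ |
| $G$ | $O_m\cup\{I_\infty,\widetilde R,G\}$ | $2$ |
| $Q$ | $O_0\cup\{\widetilde R,Q\}$ | $2$ |

### Previous results

The classification of the finitely generated indecomposable CM modules is classical; see Buchweitz–Greuel–Schreyer [1]. The points, topology and rank of $X$ were determined by Puninski [5], for $F$ algebraically closed of characteristic different from $2$. This description is the main result of his paper.

His proof starts from the finitely generated classification. It computes an interval in the lattice of pp-formulas, proves that the interval is distributive, lists the relevant filters, and identifies a module realizing each one. It also uses the known spectrum of $F[[y]]$ and Ziegler's theorems [6] on indecomposable types, cuts and neighbourhood bases. It is the only earlier proof I know, although I could not search the literature.

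### What is new

The proof below uses none of those ingredients. It is self-contained apart from textbook module theory, and it recovers the finitely generated classification along the way.

It also proves more than [5]. The first assertion of Theorem A has no pure-injectivity hypothesis, so **every indecomposable CM module is pure-injective**. There is also no restriction on $F$.

The model for the argument is Kaplansky's treatment of torsion-free modules over a complete discrete valuation ring [2], and Lemma 1 is a classical fact from that theory. The map $p$ in Lemma 2 comes from the usual adjunction for the Frobenius extension $V\subset R$. Pure-injectivity is checked by the standard argument with Matlis duality [3].

## 2. The points

We use freely that divisible $V$-modules, such as $K$ and $K/V$, are injective over $V$. We regard a CM module $M$ as a submodule of the $Q$-module $M[y^{-1}]$.

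**Lemma 1.** *If $N$ is a torsion-free $V$-module and $e\in N\setminus yN$, there is a $V$-linear map $f:N\to V$ with $f(e)=1$.*

*Proof.* Extend $e$ to a family in $N$ lifting an $F$-basis of $N/yN$. Multiplication by $y^j$ is an isomorphism $N/yN\to y^jN/y^{j+1}N$. Hence, for every $k$, the family gives a basis of $N/y^kN$ over $V/y^kV$. The coordinates at $e$ are compatible maps $N\to V/y^kV$. Let $f$ be their inverse limit. ∎

We need one observation about a homomorphism $t:L\to L'$ of listed modules:
$$t(x)=0\quad\Longrightarrow\quad t(\ker x)=0\ \text{ and }\ t(L)\subseteq\ker x. \tag{2}$$
Indeed, $t$ kills $xC$ because $L'$ is torsion-free, and then $xt(L)=t(xL)=0$. In particular, an endomorphism killing $x$ has square zero. Therefore *an endomorphism of a listed module that fixes $x$ is invertible*.

**Lemma 2.** *Let $M$ be CM and let $L=A+xC$ be listed. Suppose that $u\in M[y^{-1}]$ and a $V$-linear map $f:M\to K$ satisfy*
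$$Lu\subseteq M,\qquad f(xu)=1,\qquad f(xM)\subseteq A,\qquad f(M)\subseteq C.$$
*Then $L$ is isomorphic to a direct summand of $M$.*

*Proof.* Define $i:L\to M$ and $p:M\to L$ by
$$i(q)=qu,\qquad p(m)=f(xm)+xf(m).$$
Both maps are $R$-linear; for $p$, note that $p(xm)=xf(xm)=xp(m)$. Since $pi(x)=x$, the endomorphism $pi$ is invertible, so $i$ splits. ∎

### Proof of Theorem A

Let $M\ne0$ be CM and put $D=\bigcap_n y^nM$, so that $KD\subseteq M$. At least one of the following four cases occurs.

**Case 1: $xM\not\subseteq D$.** Let $n\geq0$ be maximal with $xM\subseteq y^nM$. Choose $m\in M$ with $xm\notin y^{n+1}M$, and put $u=y^{-n}m$. Then $xu\in M\setminus yM$, so Lemma 1 gives $f:M\to V$ with $f(xu)=1$. We have $f(xM)\subseteq y^nV$ and $I_nu=Vm+Vxu\subseteq M$. By Lemma 2, $I_n$ splits off.

**Case 2: $xM\subseteq D$ and $xM\ne yxM$.** Choose $u\in M$ with $xu\notin yxM$. Lemma 1 gives $f:xM\to V$ with $f(xu)=1$. Extend it to a $V$-linear map $M\to K$. Since $xu\in D$, we have $\widetilde Ru=Vu+Kxu\subseteq M$. By Lemma 2, $\widetilde R$ splits off.

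**Case 3: $xM=yxM$ and $M\ne yM$.** Choose $m\in M\setminus yM$, write $xm=yxm'$ with $m'\in M$, and put $z=m-ym'$. Then $xz=0$ and $z\notin yM$. Lemma 1 gives $f:M\to V$ with $f(z)=1$. The submodule $f(xM)$ of $V$ is divisible, hence zero. Thus $M=Vz\oplus\ker f$ as $R$-modules, and $Vz\cong I_\infty$.

**Case 4: $M=yM$.** Now $M$ is a $K$-vector space. If $xM=0$, any line in $M$ is a summand isomorphic to $G$. Otherwise choose $u\in M$ and a $K$-linear functional $f$ with $f(xu)=1$. By Lemma 2, $Q$ splits off.

This proves the first assertion. It remains to check the properties of the listed modules.

*They are indecomposable.* Every nonzero $R$-submodule of $Q$ meets $xK$ nontrivially, and any two nonzero $V$-submodules of $xK$ meet nontrivially.

*They are pairwise non-isomorphic.* By (1), $L$ determines the $V$-modules $A$, $C$ and $C/A$ up to isomorphism. These distinguish the listed modules.

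*They are pure-injective.* Consider the exact functor $N^*=\operatorname{Hom}_V(N,K/V)$. We have $V^*=K/V$ and $(K/V)^*=\varprojlim V/y^kV=V$. So evaluation $N\to N^{**}$ is bijective for $V$ and $K/V$, and hence for $K$ by the five lemma. A listed module $L$ is, over $V$, a finite direct sum of copies of $V$ and $K$. Its evaluation map is therefore an $R$-isomorphism $L\cong L^{**}$, and
$$\operatorname{Hom}_R(-,L)\cong(-\otimes_RL^*)^*.$$
Pure embeddings remain injective after tensoring, so this functor takes them to surjections. Thus $L$ is pure-injective. ∎

## 3. The topology

A *pp-formula* $\varphi$ assigns to each module $M$ the projection $\varphi(M)$, onto one coordinate, of the solution set of a fixed finite homogeneous system of $R$-linear equations. The Ziegler topology has as a basis the sets
$$\{L\in X:\varphi(L)\not\subseteq\psi(L)\},$$
where $\varphi$ and $\psi$ are pp-formulas.

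### Proof of Theorem B

**The stated sets are open.** The subgroups $y^jxM$ and $y^j\ker(x|_M)$ are given by pp-formulas. By (1), each of the following conditions on $L=A+xC$ therefore defines an open set.

| Condition | Open set |
|---|---|
| $A\ne0$ | $O_0\cup\{\widetilde R,Q\}$ |
| $A\not\subseteq yA$ | $O_0\cup\{\widetilde R\}$ |
| $C\not\subseteq yC$ | $O_0\cup\{I_\infty\}$ |
| $y^{m-1}C\not\subseteq A$ | $O_m\cup\{I_\infty,\widetilde R,G\}$ |
| $A\not\subseteq y^mC$ | $\{I_0,\dots,I_{m-1}\}$ |

Every set in Theorem B is one of these or an intersection of two of them.

**They form neighbourhood bases.** Let $Y\subseteq X$ be closed. Then $Y$ consists of the points satisfying some family of inclusions $\varphi_j(L)\subseteq\psi_j(L)$. Let $\mathcal D$ be the class of all CM modules satisfying these inclusions. Since pp-formulas commute with products and direct limits, $\mathcal D$ is closed under products, direct limits and direct summands. In particular, it is closed under the reduced products
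$$\prod_n M_n\Big/\bigoplus_n M_n=\varinjlim_k\prod_{n\ge k}M_n.$$
We prove three implications.

**(a)** *If $Y$ contains $\widetilde R$ or some $I_n$ with $n<\infty$, then $Q\in Y$. If $I_\infty\in Y$, then $G\in Y$.*

The direct limit of $L\xrightarrow{y}L\xrightarrow{y}\cdots$ is $L[y^{-1}]$, which is $Q$ or $G$ respectively.

**(b)** *If $I_n\in Y$ for all $n$ in an infinite set $S\subseteq\mathbb N$, then $\widetilde R,I_\infty\in Y$.*

First, $\widetilde R$ is the increasing union of the modules $y^{-n}I_n\cong I_n$ for $n\in S$.

Next, let $P=\prod_S I_n/\bigoplus_S I_n\in\mathcal D$, and let $z$ be the class of $(x,x,\dots)$. Then $xz=0$, and $z\notin yP$ because $x\notin yI_n$ for every $n$. Lemma 1 gives $f:P\to V$ with $f(z)=1$. Since $xI_n\subseteq y^nI_n$, we have $xP\subseteq\bigcap_k y^kP$, so $f(xP)=0$. As in Case 3, $Vz\cong I_\infty$ is a summand of $P$.

**(c)** *If $\widetilde R\in Y$, then $G\in Y$.*

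Let $P=\prod_{\mathbb N}\widetilde R/\bigoplus_{\mathbb N}\widetilde R\in\mathcal D$. Map $G=xK$ to $P$ by sending $g$ to the class of $(y^{-n}g)_n$. If $g\neq0$, then $y^{-n}g\notin xV=x\widetilde R$ for all large $n$. Hence the composite $G\to P\to P/xP$ is injective. It has a retraction because $G$ is injective over $R/xR=V$. So $G$ is a summand of $P$.

Now let $U$ be open and apply (a)–(c) to $Y=X\setminus U$.

- If $U$ contains $I_\infty$ or $\widetilde R$, it contains some $O_m$, by (b).
- If $U$ contains $G$, it contains $I_\infty$ and $\widetilde R$, by (a) and (c), and hence some $O_m$.
- If $U$ contains $Q$, it contains $O_0\cup\{\widetilde R\}$, by (a).

Thus the stated sets are neighbourhood bases.

**The ranks.** The isolated points are exactly the $I_n$ with $n<\infty$. In the remaining space $\{I_\infty,\widetilde R,G,Q\}$, the points $I_\infty$ and $\widetilde R$ are isolated, while every neighbourhood of $G$ or $Q$ contains $\widetilde R$. Finally, $\{G,Q\}$ is discrete. ∎

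This completes the proof of the main theorem.

## 4. Complement: the radical

The one other statement labelled a theorem in [5] also has a short proof, which we include. We do not revisit the quilt or the lattice computations of that paper.

By Theorem A and induction on $V$-rank, every finitely generated CM module is a finite direct sum of modules $I_n$ with $0\le n\le\infty$. Let $\operatorname{rad}$ be the radical of this category. Then $\operatorname{rad}^k(I_m,I_n)$ consists of the sums of composites of $k$ non-isomorphisms between indecomposables. As in [5], put $\operatorname{rad}^\omega=\bigcap_k\operatorname{rad}^k$ and $\operatorname{rad}^{\omega+j}=(\operatorname{rad}^\omega)^{j+1}$.

**Theorem C** (Puninski). *We have $\operatorname{rad}^{\omega+1}\ne0$ and $\operatorname{rad}^{\omega+2}=0$.*

*Proof.* For every $k$, the map $R\xrightarrow{x}I_\infty$ and the inclusion $I_\infty\subset R$ factor as
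$$R\subset y^{-1}I_1\subset\dots\subset y^{-k}I_k\xrightarrow{x}I_\infty,\qquad I_\infty\subset I_k\subset\dots\subset I_0=R.$$
So both lie in $\operatorname{rad}^\omega$. Their composite $R\to R$ is nonzero, which proves the first claim.

For $h:I_m\to I_n$, write $h(x)=cx$ with $c\in V$, and let $\nu(h)$ be the $y$-adic valuation of $c$. Thus $\nu$ is additive under composition. If $m<\infty$, the inclusion $h(xI_m)\subseteq xI_n$ gives $\nu(h)\ge n-m$; for $n=\infty$ this means $h(x)=0$. If $m=n$ and $\nu(h)=0$, then $c^{-1}h$ fixes $x$, so $h$ is invertible. Consequently, every non-isomorphism with $m,n<\infty$ satisfies
$$2\nu(h)+m-n\ge1.$$

Suppose that $h:I_m\to I_n$ is a composite of $k$ non-isomorphisms between indecomposables and that $h(x)\ne0$. If $m<\infty$, all indices along the composite are finite, and $2\nu(h)\ge k+n-m$. If $n=\infty$, all indices are infinite, and $\nu(h)\ge k$. These bounds pass to sums. Letting $k\to\infty$, we obtain
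$$h\in\operatorname{rad}^\omega(I_m,I_n),\quad h(x)\neq0\quad\Longrightarrow\quad m=\infty\text{ and }n<\infty. \tag{3}$$

Now consider a composite $h_3h_2h_1$ of maps in $\operatorname{rad}^\omega$ between indecomposables. By (3), $h_1$ kills $x$ or has source $I_\infty$. Either way, using (2), its image lies in $\ker x=Vx$. Again by (3), at least one of $h_2,h_3$ kills $x$, since the index between them cannot be both finite and infinite. Hence $h_3h_2$ kills $Vx$, and $h_3h_2h_1=0$. ∎

## References

These are cited for credit. No proof above depends on them.

1. R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, *Cohen–Macaulay modules on hypersurface singularities II*, Invent. Math. 88 (1987).
2. I. Kaplansky, *Infinite Abelian Groups*, University of Michigan Press, 1954.
3. E. Matlis, *Injective modules over Noetherian rings*, Pacific J. Math. 8 (1958).
4. M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009. (General reference for the definitions and for the use of reduced products in Section 3.)
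5. G. Puninski, *The Ziegler spectrum and Ringel's quilt of the $A$-infinity plane singularity*, arXiv, June 2016.
6. M. Ziegler, *Model theory of modules*, Ann. Pure Appl. Logic 26 (1984).
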